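# A short proof that Reeb dynamics detects odd balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Eliashberg–Hofer and Geiges–Zehmisch that characterises odd-dimensional balls by the absence of short contractible Reeb orbits. The proof uses holomorphic spheres for one fixed almost complex structure. It needs no Lagrangian boundary conditions, no finite energy planes or breaking, and no genericity theorem. The dynamical hypothesis enters only through an elementary $C^0$-estimate.

## 1. Introduction

### The theorem

On $\mathbb R^{2n+1}=\mathbb R\times\mathbb C\times\mathbb C^{n-1}$, $n\ge1$, use coordinates $b$, $\zeta=x_0+iy_0$ and $q=(x_j+iy_j)_{1\le j<n}$. Put
$$\alpha_{\rm cyl}=db+\tfrac12(x_0\,dy_0-y_0\,dx_0)-\sum_{j\ge1}y_j\,dx_j,\qquad Z=\{|\zeta|\le1\}.$$

Let $M$ be a compact connected $(2n+1)$-manifold with a contact form $\alpha$ and with $\partial M\cong S^{2n}$. A *contact embedding* of $\partial M$ into $Z$ is an embedding $\varphi$ of a collar of $\partial M$ into $\operatorname{Int}Z$ such that $\varphi^*\alpha_{\rm cyl}=\alpha$ and the collar is mapped into the compact region $B$ bounded by $\varphi(\partial M)$. Replacing $B$ by $M$ gives a manifold
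$$N=(\mathbb R^{2n+1}\setminus\operatorname{Int}B)\cup_\varphi M$$
with a contact form, again denoted by $\alpha$. Its Reeb field $R_\alpha$ equals $\partial_b$ outside $M$. Let $\inf_0(\alpha)\in(0,\infty]$ be the infimum of the periods of its contractible closed orbits.

**Theorem.** *If $\partial M$ has a contact embedding into $Z$ and $\inf_0(\alpha)\ge\pi$, then $M$ is diffeomorphic to the ball $D^{2n+1}$.*

**Which orbits count.** In [GZ] the number $\inf_0(\alpha)$ is introduced before the gluing, but the proof (§4.2 there) applies the bound to orbits in $N$. We have made this reading explicit.

It makes no difference if every line in the $b$-direction meets $B$ in a connected set. This holds for round spheres and for the boundary shapes of the later literature; see [KWZ, §3.1]. An orbit that leaves $M$ then never returns, and $\pi_1M\to\pi_1N$ is injective by van Kampen's theorem.

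For an arbitrary sphere, a closed orbit may leave $M$ and come back. Such orbits must be counted: the appendix shows that the statement is false otherwise. The proof of the Theorem does not use the appendix and puts no restriction on the shape of the sphere.

### Previous proofs

Eliashberg and Hofer [EH] proved the case $n=1$ and announced the general case under the extra assumption $H_2(M;\mathbb R)=0$. Geiges and Zehmisch [GZ] proved the Theorem for $n\ge2$. Their method was extended to other boundaries in [BSZ] and [KWZ]; see [BuSZ] for a recent account. To my knowledge it is the only method that has been used for $n\geq2$.

That method fills the cylinder with holomorphic discs whose boundaries lie on a varying family of Lagrangian cylinders. Its compactness proof uses Schwarz reflection, monotonicity, boundary bubbling, and Hofer's analysis of finite energy planes and breaking. Its transversality proof uses Lazzarini's decomposition of discs, Zehmisch's results on boundary double points, the injective point argument of Hofer–Wysocki–Zehnder, and Bourgeois's genericity theorem. The moduli space is oriented following Fukaya–Oh–Ohta–Ono.

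### What is new

The proof below uses none of those results. It has three steps.

1. **A depth bound (§3).** In the absence of short orbits, every regular level of a holomorphic disc in $\mathbb R\times N$ below its boundary costs a definite amount of $d\alpha$-area. So the disc has bounded depth. This needs only Stokes, Sard, Fubini and Arzelà–Ascoli, and it replaces all asymptotic analysis.
2. **Spheres in place of discs (§4).** We add a divisor $\{\zeta=\infty\}$ to $\mathbb R\times N$. A sphere meeting it once is a graph over the outer part of the $\zeta$-sphere. The maximum principle and Koebe's quarter theorem then give the remaining bounds.
3. **A degree without genericity (§5).** A compact piece of the moduli space lies in a finite-dimensional oriented manifold. This suffices for the degree argument, so the moduli space itself need not be a manifold.

Several ideas are borrowed. The use of an evaluation map of degree one, on spheres obtained by compactifying a $\mathbb C$-factor, comes from Gromov [Gr] and Eliashberg–Floer–McDuff [Mc]; see also [BGZ]. The degree strategy for the present problem is that of [GZ]. The coordinates of §2 appear in [EH], [Ni] and [GZ]. The depth bound is a form of Hofer's principle [Ho] that non-compactness forces closed orbits. Slicing curves along levels to obtain approximate flow lines is also done in [FH]. Step 3 combines Gromov's inhomogeneous equation with a Kuranishi-type reduction, as in [FO].

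### Standard facts used

Write $\hat{\mathbb C}=\mathbb C\cup\{\infty\}$.

**(F1) Koebe's quarter theorem** [Ru, Theorem 14.14]. Let $g$ be holomorphic, injective and nowhere zero on $\{|z|>s\}$, with $g(z)=z+O(1)$ at infinity. Then the image of $g$ contains $\{|z|>4s\}$. This is the usual statement applied to $t\mapsto s/g(s/t)$.

**(F2) Compactness without bubbles** [MS, §§4.1, 4.2, 4.6]. Let $J$ be a compatible almost complex structure on an exact symplectic manifold. A sequence of $J$-holomorphic maps from an open disc, with bounded symplectic area and images in a fixed compact set, has a $C^\infty_{\rm loc}$-convergent subsequence.

**(F3) The Fredholm property** [MS, Chapter 3, Appendices A–C]. Let $(X,J)$ be almost complex and $p>2$. An *inhomogeneous term* is a smooth family $e(z,x)\colon T_z\hat{\mathbb C}\to T_xX$ of antilinear maps. The map $u\mapsto\bar\partial_Ju-e(\cdot,u)$ is a smooth section of a Banach bundle over $W^{2,p}(\hat{\mathbb C},X)$. Its zeros are smooth maps, and its linearisation at a zero is a real-linear Cauchy–Riemann operator on $u^*TX$. Such operators are Fredholm. Their determinant lines are canonically oriented, continuously in families, by deforming each operator to its complex-linear part.

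**(F4) Recognition of the ball.** A compact simply connected $(2n+1)$-manifold with the integral homology of a point and boundary diffeomorphic to $S^{2n}$ is diffeomorphic to $D^{2n+1}$. For $n\ge2$ this is [Mi, §9, Propositions A and C], which is also the last step of [GZ]. For $n=1$ it is the Poincaré conjecture, proved by Perelman [MT]. The proof in [EH] does not need the latter, so the simplification claimed here concerns $n\ge2$, the range treated in [GZ].

## 2. The almost complex structure

Replace the coordinate $b$ by $b-\frac12\sum_{j\ge1}x_jy_j$. Outside $M$ we then have
$$\alpha=db+\tfrac12\sum_{j\ge0}(x_j\,dy_j-y_j\,dx_j).$$
Fix $0<r<\rho<1$ and $L>0$ such that
$$B\subset\{|\zeta|<r,\ b^2+|q|^2<L\}.$$
*By convention, points of $M$ count as satisfying these two inequalities.*

Let $W=\mathbb R\times N$, with $\mathbb R$-coordinate $a$ and symplectic form $d(e^a\alpha)$. Outside $\mathbb R\times M$, the functions
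$$\zeta,\qquad q,\qquad w=a-\tfrac14\bigl(|\zeta|^2+|q|^2\bigr)+ib$$
are coordinates. Let $J$ be the complex structure for which they are holomorphic. It is invariant under translation in $a$, and $J\partial_a=\partial_b$. Differentiating $a=\operatorname{Re}w+\frac14(|\zeta|^2+|q|^2)$ gives $-da\circ J=\alpha$. So $J$ preserves $\xi=\ker da\cap\ker\alpha$, and the projection $(\zeta,q)$ identifies $(\xi,J,d\alpha)$ with the standard $\mathbb C^n$.

Extend $J|_\xi$ over $M$ as any $d\alpha$-compatible complex structure, and put $J\partial_a=R_\alpha$. This defines a translation invariant almost complex structure on $W$, compatible with $d(e^a\alpha)$. It stays fixed from now on.

For $v\in TN$ put $v^\xi=v-\alpha(v)R_\alpha$ and $|v|^2=\alpha(v)^2+d\alpha(v^\xi,Jv^\xi)$. If $u=(a,f)$ is a $J$-holomorphic map from a plane domain to $W$, then for every tangent vector $v$ of the domain,
$$f^*\alpha(iv)=da(v),\qquad f^*d\alpha(v,iv)=|df(iv)^\xi|^2. \tag{1}$$
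In particular $\Delta a\,dx\wedge dy=f^*d\alpha\ge0$, so $a$ is subharmonic.

## 3. The depth bound

This is the only place where the hypothesis on Reeb orbits is used.

**Lemma 1.** *Let $C\subset N$ be compact and $0<A<\inf_0(\alpha)$. There is a constant $c$ with the following property. If $\Omega\subset\mathbb C$ is a smoothly embedded closed disc and $u=(a,f)\colon\Omega\to\mathbb R\times C$ is $J$-holomorphic with $\int_\Omega f^*d\alpha\le A$, then*
$$\min_{\partial\Omega}a-c\ \le\ a\ \le\ \max_{\partial\Omega}a .$$

*Proof.* The upper bound is the maximum principle. For the lower bound, call a smooth loop $\gamma\colon\mathbb R/T\mathbb Z\to C$ *admissible* if it is contractible in $N$, $\alpha(\dot\gamma)=1$ and $0<T\le A$. Its *defect* is
$$\delta(\gamma)=\int_0^T|\dot\gamma-R_\alpha|^2\,dt .$$

*Step 1: the defects of admissible loops have a lower bound $\varepsilon>0$.* Suppose instead that $\delta_k=\delta(\gamma_k)\to0$. We may assume that the periods $T_k$ converge to some $T\in[0,A]$. Since $\int_0^{T_k}|\dot\gamma_k|^2\,dt=T_k+\delta_k$, the Cauchy–Schwarz inequality gives
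$$\operatorname{length}(\gamma_k)^2\le T_k(T_k+\delta_k).$$

Suppose $T=0$. Then the lengths tend to $0$. Coning off in one of finitely many charts, we see that $\gamma_k$ bounds a disc whose area is at most a fixed multiple of $\operatorname{length}(\gamma_k)^2$. By Stokes' theorem,
$$T_k=\int\gamma_k^*\alpha\le\mathrm{const}\cdot T_k(T_k+\delta_k),$$
which is impossible for large $k$.

So $T>0$. As maps $\mathbb R\to C$, the $\gamma_k$ have derivatives bounded in $L^2_{\rm loc}$, so they are equicontinuous. A subsequence converges locally uniformly to a $T$-periodic map $\gamma$. In a chart we have
$$\gamma_k(t)-\gamma_k(s)-\int_s^tR_\alpha(\gamma_k)\longrightarrow0,$$
because $\delta_k\to0$. Hence $\gamma$ is a closed Reeb orbit of period $T\le A$. It is contractible, being a uniform limit of contractible loops. This contradicts $A<\inf_0(\alpha)$.

*Step 2: slicing.* Away from the critical points of $a$, put $v=\nabla a/|\nabla a|^2$. The field $iv$ is tangent to the levels of $a$. By (1),
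$$f^*\alpha(iv)=1,\qquad f^*d\alpha=|df(iv)-R_\alpha|^2\;da\wedge f^*\alpha. \tag{2}$$

Let $s$ be a regular value of $a$ with $\min_\Omega a<s<\min_{\partial\Omega}a$. The level $\{a=s\}$ is a non-empty finite union of closed orbits of $iv$, and it is the oriented boundary of $\{a\le s\}$. The periods of these orbits add up to
$$\int_{\{a=s\}}f^*\alpha=\int_{\{a\le s\}}f^*d\alpha\le A.$$
Since $\Omega$ is a disc, $f$ maps each of them to an admissible loop. Step 1 gives
$$\int_{\{a=s\}}|df(iv)-R_\alpha|^2\,f^*\alpha\ge\varepsilon .$$
Almost every $s$ is regular, by Sard's theorem. Integrating over $s$ and using (2), we get
$$A\ge\int_\Omega f^*d\alpha\ge\varepsilon\Bigl(\min_{\partial\Omega}a-\min_\Omega a\Bigr).$$
So $c=A/\varepsilon$ works. ∎

## 4. Holomorphic spheres

In the coordinates $(\zeta,q,w)$, the part $\{|\zeta|>r\}$ of $W$ is the product $\{r<|\zeta|<\infty\}\times\mathbb C^n$. Allowing $\zeta=\infty$ gives an almost complex manifold
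$$X=W\cup H,\qquad H=\{\infty\}\times\mathbb C^n .$$
The functions $q$, $w$ and $b=\operatorname{Im}w$ extend over $H$. Let $\mathcal M$ be the set of $J$-holomorphic maps $u\colon\hat{\mathbb C}\to X$ such that
$$u^{-1}(H)=\{\infty\},\qquad \zeta(u(z))=z+O(1)\quad\text{as }z\to\infty .$$

**Lemma 2.** *Let $u\in\mathcal M$.*

(a) *The function $\max(b^2+|q|^2,L)$ is constant along $u$. If its value exceeds $L$, then $u(z)=(z+\zeta_0,q_0,w_0)$ for constants $\zeta_0,q_0,w_0$.*

(b) *The map $\zeta\circ u$ is a biholomorphism from $u^{-1}\{r<|\zeta|\le\infty\}$ onto the disc $\{r<|\zeta|\le\infty\}$. Thus over this disc the curve is the graph of a holomorphic map $(q(\zeta),w(\zeta))$.*

(c) *The set $\Omega=u^{-1}\{|\zeta|\le\rho\}$ is a smoothly embedded closed disc in $\mathbb C$, and $\int_\Omega u^*d\alpha\le\pi\rho^2$.*

*Proof.* (a) Along $u$, the functions $b$ and $q$ are harmonic where they are defined, and the given function equals $L$ near $\mathbb R\times M$. So it is subharmonic on $\hat{\mathbb C}$, hence constant. If its value exceeds $L$, then $u$ misses $\mathbb R\times M$, and Liouville's theorem gives the formula.

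(b) The map is holomorphic and proper. If it were constant on a component of its domain, that component would be compact and hence all of $\hat{\mathbb C}$, which is impossible. So each component is a branched cover of the disc. The value $\infty$ is taken exactly once, with multiplicity one. Hence there is only one component, and it has degree one.

(c) By (b), the complement of $\Omega$ is a disc about $\infty$ bounded by a smooth Jordan curve. So $\Omega$ is a closed disc, and $\zeta\circ u$ maps $\partial\Omega$ once positively around $\{|\zeta|=\rho\}$. Put $\lambda=\frac12\sum_{j\ge1}(x_j\,dy_j-y_j\,dx_j)$. Applying Stokes' theorem twice gives
$$\int_\Omega u^*d\alpha=\pi\rho^2+\oint_{|\zeta|=\rho}q^*\lambda=\pi\rho^2-\int_{\rho\le|\zeta|\le\infty}q^*d\lambda\le\pi\rho^2,$$
since $q(\zeta)$ is holomorphic. ∎

**Proposition 3.** *For every compact $K\subset W$, the set $\mathcal M_K=\{u\in\mathcal M: u(0)\in K\}$ is compact in the $C^\infty$-topology. Moreover, there is a real number $t_0>0$ such that $\operatorname{Re}\zeta(u(t_0))>1$ for all $u\in\mathcal M_K$.*

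*Proof.* Here "bounded" means bounded uniformly in $u\in\mathcal M_K$. Choose $R\ge5$ with $K\subset\{|\zeta|\le R/5\}$.

*The coordinate $\zeta$.* The inverse of $\zeta\circ u$ has no zero on $\{|\zeta|>R/5\}$, because $u(0)\in K$. Applying (F1) to this inverse shows that $|\zeta\circ u|>R/5\ge1$ on $\{|z|>4R/5\}$. So (F1) also applies to $\zeta\circ u$ on $\{|z|>R\}$, and shows that every value of modulus greater than $4R$ is taken there. By Lemma 2(b) these values are taken nowhere else. Therefore
$$|\zeta\circ u|\le4R\ \text{ on }\{|z|\le R\},\qquad |\zeta(u(z))-z|\le5R\ \text{ on }\{|z|\ge R\}, \tag{3}$$
where the second inequality follows from the first by the maximum principle. In particular we may take $t_0=7R$.

*The other coordinates.* By Lemma 2(a), $b$ and $q$ are bounded. So $w(\zeta)$ is a holomorphic function with bounded imaginary part on the disc $\{r<|\zeta|\le\infty\}$. By the interior gradient estimate for harmonic functions, $w(\zeta)-w(\infty)$ is bounded on the smaller disc $\{\rho\le|\zeta|\le\infty\}$.

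Put $c_u=\operatorname{Re}w(\infty)$. Then $a-c_u$ is bounded on $u^{-1}\{\rho\le|\zeta|\le4R\}$, a set that contains $\partial\Omega$. The projection of $u(\Omega)$ to $N$ lies in a fixed compact set. By Lemma 2(c) and Lemma 1 with $A=\pi\rho^2<\pi$, the function $a-c_u$ is bounded on $\Omega$ as well. By (3) it is therefore bounded on $\{|z|\le R\}$. Since $u(0)\in K$, it follows that $c_u$ is bounded.

We have shown that $u(\{|z|\le R\})$ lies in a fixed compact subset of $W$, and that $u(z)-(z,0,0)$ is a bounded holomorphic map from $\{R<|z|\le\infty\}$ to $\mathbb C^{n+1}$.

*Convergence.* By Montel's theorem, any sequence in $\mathcal M_K$ has a subsequence that converges in $C^\infty_{\rm loc}$ on $\{R<|z|\le\infty\}$, as maps to $X$. On $\{|z|<2R\}$ the images lie in a fixed compact subset of $W$. The areas there equal $\oint_{|z|=2R}u^*(e^a\alpha)$, which is bounded by Cauchy's estimates. By (F2), a further subsequence converges on this disc too. The limit maps $\mathbb C$ into $W$ and satisfies (3), so it belongs to $\mathcal M_K$. ∎

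## 5. Proof of the Theorem

The idea is that $u\mapsto u(0)$ has degree one, and yet is homotopic to $u\mapsto u(t_0)$, which takes values in a half-space.

Fix $b_0$ with $b_0^2>L$, and let $u_0(z)=(z,0,ib_0)$. By Lemma 2(a), $u_0$ is the only element of $\mathcal M$ that sends $0$ to the point $x_*=(0,0,ib_0)$. Let $U\subset W$ be any connected open neighbourhood of $x_*$ with compact closure $K$. We shall prove:

$(*)$ *The inclusion $U\to W$ is trivial on $\pi_1$ and on $H_k(\,\cdot\,;\mathbb Z)$ for all $k\ge1$.*

**Step 1: a manifold containing $\mathcal M_K$.** Take $t_0$ from Proposition 3. Let $\mathcal U\subset W^{2,p}(\hat{\mathbb C},X)$ be the open set of maps $u$ with intersection number $u\cdot H=1$ and
$$u(\infty)\in\{1<|\zeta|\le\infty\},\qquad u([0,t_0])\subset W,\qquad u(t_0)\in\{\operatorname{Re}\zeta>1\}.$$
It contains $\mathcal M_K$. For $u\in\mathcal U$, the function $\eta(s)=1/\zeta(u(1/s))$ is $C^1$ near $s=0$, and
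$$\sigma(u)=\bigl(\eta(0),\ \partial_s\eta(0)-1\bigr)$$
defines a smooth map $\sigma\colon\mathcal U\to\mathbb C^2$. A holomorphic $u\in\mathcal U$ lies in $\mathcal M$ if and only if $\sigma(u)=0$. Indeed, $\sigma(u)=0$ says that $\zeta(u(z))=z+O(1)$. There is then no other pole, because $u\cdot H$ counts the poles with their positive multiplicities.

For $u\in\mathcal M_K$, the cokernel of the linearisation of $\bar\partial_J$ is spanned by finitely many smooth sections. Each of these has the form $e(\cdot,u)$ for an inhomogeneous term $e$, since the graph of $u$ is a compact submanifold of $\hat{\mathbb C}\times X$. The same terms span the cokernel at all nearby $u$. As $\mathcal M_K$ is compact, one finite-dimensional space $E$ of inhomogeneous terms spans the cokernel at every $u\in\mathcal M_K$.

Consider the equation
$$\bar\partial_Ju=e(\cdot,u),\qquad (u,e)\in\mathcal U\times E .$$
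Let $P$ be the set of solutions at which its linearisation in $(u,e)$ is surjective. Then $P$ contains $\mathcal M_K\times\{0\}$. By the implicit function theorem, $P$ is a disjoint union of finite-dimensional manifolds. If $D$ denotes the linearisation in $u$ alone, there is an exact sequence
$$0\to\ker D\to T_{(u,e)}P\to E\to\operatorname{coker}D\to0 . \tag{4}$$
So (F3) and an orientation of $E$ orient $P$.

Put $V=\mathbb C^2\times E$ and define
$$G\colon P\to W\times V,\qquad G(u,e)=\bigl(u(0),\sigma(u),e\bigr).$$
Then $G^{-1}(K\times\{0\})=\mathcal M_K\times\{0\}$ is compact, and $(u_0,0)$ is the only preimage of $(x_*,0)$.

**Step 2: $G$ is a local diffeomorphism at $(u_0,0)$.** At this point $D$ is the usual $\bar\partial$-operator of $T\hat{\mathbb C}\oplus\mathbb C^n$. It is surjective, and its kernel consists of the sections
$$\bigl((c_0+c_1z+c_2z^2)\,\partial_\zeta,\ h\bigr),\qquad c_j\in\mathbb C,\quad h\in\mathbb C^n.$$
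Such a section varies $u(0)$ by $(c_0,h)$. It varies $\eta$ by $-(c_2+c_1s+c_0s^2)$, and hence $\sigma$ by $(-c_2,-c_1)$. So $dG$ maps $\ker D$ isomorphically onto $T_{x_*}W\times\mathbb C^2\times\{0\}$. By (4), $dG$ is an isomorphism.

**Step 3: the degree.** Choose an open neighbourhood $P_1\subset P$ of $\mathcal M_K\times\{0\}$ with compact closure. The compact set $G(\overline{P_1}\setminus P_1)$ misses $K\times\{0\}$. It therefore misses $K\times V'$ for some open ball $V'\subset V$ about $0$. Let $P_0$ be the component of $(u_0,0)$ in $P_1\cap G^{-1}(U\times V')$. Then
$$G\colon P_0\to U\times V'$$
is a proper map between connected oriented manifolds of the same dimension. It has a regular value with exactly one preimage, so its degree is $\pm1$.

This map is surjective on integral homology. Indeed, by Poincaré duality every class of the target has the form $\beta\cap[U\times V']$ with $\beta\in H_c^*(U\times V')$, and this equals $\pm G_*(G^*\beta\cap[P_0])$.

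It is also surjective on $\pi_1$. To see this, lift $G$ to the connected covering that corresponds to $G_*\pi_1P_0$. The lift is again proper and has a regular value with one preimage. So it has degree $\pm1$ and is onto. Since $(x_*,0)$ has only one preimage in $P_0$, the covering has one sheet.

Thus the map $P_0\to U$, $(u,e)\mapsto u(0)$, is surjective on $\pi_1$ and on homology. As a map to $W$ it is null-homotopic, because
$$(u,e)\mapsto u(t),\qquad 0\le t\le t_0,$$
deforms it within $W$ into the half-space $\{\operatorname{Re}\zeta>1\}$. This proves $(*)$.

**Step 4: conclusion.** Every loop and every cycle in $W$ lies in some such $U$. By $(*)$, the manifold $W$ is simply connected and has the homology of a point. The same then holds for $N$.

Now $N$ is the union of $M$ and $\mathbb R^{2n+1}\setminus\operatorname{Int}B$ along the simply connected sphere $\partial M$. By van Kampen's theorem, $\pi_1M$ is a free factor of $\pi_1N$, so it is trivial. By the Mayer–Vietoris sequence, $H_k(\partial M)\to H_k(M)$ is onto for $k\ge1$. But this map is zero, since $\partial M$ is a sphere whose fundamental class bounds in $M$. So $M$ has the homology of a point. By (F4), $M$ is diffeomorphic to $D^{2n+1}$. ∎

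## Appendix. Orbits that leave $M$ must be counted

This appendix only justifies the reading of the hypothesis given in §1.

**Proposition 4.** *For every $n\ge1$ there is a contact form on $M=\mathbb{RP}^{2n+1}\setminus\operatorname{Int}D^{2n+1}$ such that $\partial M$ has a contact embedding into $Z$ and no closed Reeb orbit of period at most $\pi$ lies entirely in $M$.*

*Proof.* Let $B_0\subset\operatorname{Int}Z$ be a round ball about the origin. Let $M_0$ be the contact connected sum of $B_0$ and $\mathbb{RP}^{2n+1}$, with a contact form $\alpha$ that equals $\alpha_{\rm cyl}$ on a closed round shell $S$ along $\partial B_0$. We regard $M_0$ as glued into $\mathbb R^{2n+1}$. Every orbit that meets $S$ escapes to infinity in forward or backward time. So after a perturbation that leaves $\alpha$ unchanged on $S$, we may assume that all closed orbits are nondegenerate [ABW, Appendix]. Then only finitely many of them, say $\gamma_1,\dots,\gamma_m$, have period at most $\pi$.

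Choose disjoint embedded arcs $\ell_j$, tangent to $\ker\alpha$, such that $\ell_j$ starts transversely on $\partial M_0$, runs through the interior and ends on $\gamma_j$. For example, take short radial segments in the $\zeta$-plane and move their inner endpoints by a contactomorphism with compact support in $\operatorname{Int}M_0$. Such contactomorphisms act transitively on $m$-tuples of distinct points, as one sees by cutting off contact Hamiltonians.

We claim that a neighbourhood of $\Gamma=\partial M_0\cup\bigcup_j\ell_j$ has an embedding $\varphi$ into $\operatorname{Int}Z$ with $\varphi^*\alpha_{\rm cyl}=\alpha$ that is the identity near $\partial M_0$.

Let $v$ be a tangent vector field on $\ell_j$ that vanishes on a short initial segment and points towards that segment elsewhere. The arc lies in a hypersurface transverse to $R_\alpha$, and hence in a thin flow box. On this flow box choose a function $h$ that is constant along $R_\alpha$, vanishes near the initial point, and satisfies
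$$h=0,\qquad dh=-\iota_v d\alpha\qquad\text{at the points of }\ell_j.$$
This is possible because $\iota_vd\alpha$ annihilates $T\ell_j$ and $R_\alpha$. The vector field $Y$ defined by $\alpha(Y)=h$ and $\iota_Yd\alpha=-dh$ preserves $\alpha$ and equals $v$ on $\ell_j$. For large $t$, its time-$t$ map is defined near $\ell_j$, is the identity near the initial point, and compresses $\ell_j$ into a short initial segment in $S$.

These maps and the identity near $\partial M_0$ combine to a form-preserving local diffeomorphism $\varphi$ from a neighbourhood of $\Gamma$ to $\operatorname{Int}Z$. It is injective on the compact set $\Gamma$, so it is an embedding near $\Gamma$. This proves the claim.

Now obtain $M\cong M_0$ by pushing the boundary inwards along thin fingers around the $\ell_j$. This removes a point from each $\gamma_j$, so $M$ contains no closed orbit of period at most $\pi$. If the fingers are thin enough, $\varphi$ embeds a collar of $\partial M$. The sphere $\varphi(\partial M)$ lies in $B_0$ and agrees with $\partial B_0$ away from the fingers, so the collar is mapped to its bounded side. ∎
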